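\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\mb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title[Points on the edges of a polytope with a given barycenter]{Points on the Edges of an $n$-Polytope with a Given Barycenter Can Be Found in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic polynomial-time algorithm that writes any point of a convex $n$-polytope as the center of mass of $n$ points on its edges. That such points exist was conjectured by Tokuyama and proved by Dobbins with equivariant topology; our analysis gives an elementary proof. For $n$ points in the $d$-faces of an $nd$-polytope, we obtain polynomial time when $n$ is a power of $2$, and quasi-polynomial time when $n$ has no prime factor larger than $3$.
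\end{abstract}

\maketitle

Dobbins \cite{dobbins} proved that every point of an $nd$-dimensional convex polytope is the barycenter of $n$ points in its $d$-skeleton, and he left open how to compute these points. This article answers that question for the $1$-skeleton in every dimension. This is the case Tokuyama had conjectured, which arose from the problem of placing counterweights on a moving body \cite{barba}. We write $S_d(P)$ for the union of the faces of $P$ of dimension at most $d$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a rational $n$-polytope\footnote{The polytope may be given by inequalities, by vertices, or by a separation oracle together with a bound on the encoding length of each inequality in some description of it. The points $p_i$ may coincide.}
$P$ and a rational point $p\in P$, finds $p_1,\dots,p_n\in S_1(P)$ with
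\[ p=\tfrac1n(p_1+\dots+p_n). \]
More generally, let $n,d\ge1$ and let $N$ be the largest power of $2$ with $N\le n$. If
\[ \dim P\le n+(d-1)N, \]
then the algorithm finds $n$ points of $S_d(P)$ with barycenter $p$, in time polynomial in $n$ and the size of the input.
\end{theorem}

The bound on the dimension is exactly $nd$ when $d=1$ or $n$ is a power of $2$. For any $nd$-polytope, the theorem puts the $n$ points in the $(2d{-}1)$-skeleton. A second algorithm handles the prime $3$ for every $d$.

\begin{theorem}\label{thm:three}
Let $n=2^\alpha3^\beta$, and let $P$ be a rational polytope of dimension at most $nd$ given by $m$ inequalities. For any rational $p\in P$, one can deterministically find $n$ points of $S_d(P)$ with barycenter $p$, in time $m^{O(\log m)}$ times a polynomial in $n$ and the size of the input.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $n$ be arbitrary, let $P$ be a rational $nd$-polytope given by inequalities, and let $p\in P$ be rational. One can find $n$ points with barycenter $p$
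\begin{enumerate}
\item[(a)] in the $\lceil(1+o(1))d\,\rceil$-skeleton in quasi-polynomial time, where $o(1)\to0$ as $n\to\infty$;
\item[(b)] in the $(d{+}1)$-skeleton in polynomial time, if $d$ is fixed.
\end{enumerate}
\end{corollary}

Barba et al.\ \cite{barba} proved Tokuyama's conjecture for $n=3$. They also showed that every point of a $D$-polytope is the midpoint of a point in a $\lfloor D/2\rfloor$-face and a point in a $\lceil D/2\rceil$-face, which gives powers of $2$ by iteration. Claim~\ref{claim:halve} below is an algorithmic form of their halving argument. The proofs for general $n$, by Dobbins and by Blagojevi\'c, Frick, and Ziegler \cite{bfz}, apply a Borsuk--Ulam theorem to each prime $r$ dividing $n$, and the extension to unequal face dimensions by Dobbins and Frick \cite{df} rests on that result. These proofs suggest no efficient algorithm. In general, the search problem for such a Borsuk--Ulam theorem is complete for the class PPA-$r$, already in the plane \cite{fhsz}.

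The new ingredient in Theorem~\ref{thm:main} is a way to divide an odd number of points. For $d=1$ and $n=2a+1$, we show that the points can always be grouped either as $a+(a+1)$ or as $a+a+1$, with each group in a face whose dimension is at most the size of the group. Neither grouping suffices alone. The argument follows a path in the graph of the polytope, and it makes no distinction between prime and composite $n$.

The closest algorithmic results concern the colorful Carath\'eodory theorem. Meunier, Mulzer, Sarrabezolles, and Stein \cite{mmss} solved its two-color case by binary search on a parametric linear program, an idea we borrow in Claim~\ref{claim:search}. The general case was recently solved in expected polynomial time \cite{exact}. In that problem the coefficients of the convex combination are free, whereas here they must all be equal. The proof of Theorem~\ref{thm:three} uses the diameter argument of Kalai and Kleitman \cite{kk}, made constructive by collecting facets through relaxed subproblems as in Kalai's simplex algorithm \cite{kalai}. The paths it produces let us confine a two-dimensional degree argument to smaller and smaller faces.

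We do not settle the whole of Dobbins' question. When $d\ge2$ and $n$ has a prime factor larger than $3$, we only have the approximations above. We also do not know whether the quasi-polynomial bound for $n=3$ can be made polynomial. After the proofs, we indicate where each method stops.

We use the following facts from \cite[Chapter 6]{gls}. For a rational polytope given in any of the forms above, one can find in polynomial time the lexicographically largest vertex maximizing a linear function. One can also find the smallest face containing a given point, its dimension, and a linear function maximized exactly on that face. Faces, products, intersections, and affine sections of such polytopes again have separation oracles. We write $\partial F$ for the relative boundary of $F$, and $\dim_P(y)$ for the dimension of the smallest face of $P$ containing $y$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
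The graph of a polytope is connected, so any nonconstant coloring of its vertices has an edge with differently colored ends. We first check that such an edge can be found without walking along a path.

\begin{claim}\label{claim:search}
Suppose the vertices of a polytope $K$ are colored by a polynomial-time rule. Given two vertices of different colors, we can find in polynomial time an edge of $K$ whose ends have different colors.
\end{claim}

Let $F$ be the smallest face containing the two vertices, and suppose $\dim F\ge2$. Choose linear functions $c_0$ and $c_1$ that are maximized on $F$ only at the first and only at the second vertex, respectively. After a small perturbation of $c_1$, none of the functions $c_t=(1-t)c_0+tc_1$ is constant on $F$. Let $u_t$ be the lexicographically largest vertex of $F$ maximizing $c_t$. Bisect $[0,1]$ repeatedly, always keeping an interval $[t,t']$ for which $u_t$ and $u_{t'}$ have different colors.

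The breakpoints of the piecewise linear function $t\mapsto\max_Fc_t$ are rational numbers of polynomial size. So after polynomially many steps, $[t,t']$ contains at most one of them. Both $u_t$ and $u_{t'}$ then maximize $c_{t^*}$, where $t^*$ is this breakpoint, or any point of the interval if there is none. They therefore lie in a common proper face of $F$. Repeating this at most $\dim K$ times proves the claim.

\begin{claim}\label{claim:halve}
Let $\dim P\le2k+1$ and $z\in2P$. In polynomial time we can find either
\begin{enumerate}
\item[(A)] points $y,y'\in S_k(P)$ with $y+y'=z$, or
\item[(B)] faces $F,G$ of $P$ of dimension $k+1$ such that $\dim(F+G)=2k+1$ and
\[ z\in W:=(\partial F+G)\cap(F+\partial G). \]
\end{enumerate}
In particular, we obtain \textup{(A)} whenever $\dim P\le2k$.
\end{claim}

Let $K=P\cap(z-P)$. This polytope is nonempty and symmetric under $y\mapsto z-y$. For $y\in K$, let $F_y$ and $G_y$ be the smallest faces of $P$ containing $y$ and $z-y$. The smallest face of $K$ containing $y$ is $F_y\cap(z-G_y)$. Since $y$ lies in the relative interiors of both $F_y$ and $z-G_y$,
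\begin{equation}\label{eq:dim}
\dim_K(y)=\dim F_y+\dim G_y-\dim(F_y+G_y).
\end{equation}
Thus $\dim_P(y)+\dim_P(z-y)\le2k+1$ at every vertex $y$ of $K$, and at least one of the two terms is at most $k$.

Color the vertices of $K$ according to whether $\dim_P(y)\le k$, and take any vertex $y$. Either the pair $y,z-y$ gives (A), or these two vertices have different colors. In the second case, Claim~\ref{claim:search} finds an edge $y_1y_2$ of $K$ with $\dim_P(y_1)\le k<\dim_P(y_2)$. If $\dim_P(z-y_1)\le k$, we again have (A).

Otherwise let $F=F_y$ and $G=G_y$, where $y$ is now the midpoint of this edge. Then $y_2\in F$ and $z-y_1\in G$, so both faces have dimension at least $k+1$. By \eqref{eq:dim},
\[ 1=\dim F+\dim G-\dim(F+G)\ge(2k+2)-(2k+1). \]
Hence $\dim F=\dim G=k+1$ and $\dim(F+G)=2k+1$. Finally, $y_1\in\partial F$ and $z-y_2\in\partial G$, because both points lie in $S_k(P)$. This gives (B), and the claim follows.

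In case (B), the faces $F$ and $z-G$ are interlocked like two links of a chain. The next claim says that they cannot be pulled apart without their boundaries touching.

\begin{claim}\label{claim:link}
In case \textup{(B)}, the boundary of $W$ in $\aff(2P)$ is contained in $\partial F+\partial G$.
\end{claim}

The set $W$ is closed, so it is enough to show that each $w\in W\setminus(\partial F+\partial G)$ is an interior point. Write
\[ w=y_0+y_0'=y_1+y_1',\qquad (y_0,y_0')\in\partial F\times G,\qquad (y_1,y_1')\in F\times\partial G. \]
By the choice of $w$, we have $y_0'\in\relint G$ and $y_1\in\relint F$. The line
\[ (y_t,y_t')=(1-t)(y_0,y_0')+t(y_1,y_1') \]
lies in $\aff F\times\aff G$ and has constant sum $w$. For small $\delta>0$,
\[ y_{1/2}\in\relint F,\qquad y_{-\delta}\notin F,\qquad y'_{1/2},\,y'_{-\delta}\in\relint G. \]
These are open conditions, and addition maps $\aff F\times\aff G$ onto $\aff(2P)$. So for every $\tilde w\in\aff(2P)$ near $w$, we can translate the segment $-\delta\le t\le1/2$ to have sum $\tilde w$ while keeping these conditions. Along the translated segment, the second component stays in $G$ and the first crosses $\partial F$. Hence $\tilde w\in\partial F+G$. Exchanging the roles of $F$ and $G$ gives $\tilde w\in F+\partial G$, which proves the claim.

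We now set up the recursion. Fix $d$, and let $f(n)=n+(d-1)2^{\lfloor\log_2n\rfloor}$. Then
\[ f(1)=d,\qquad f(2a)=2f(a),\qquad f(2a+1)=2f(a)+1,\qquad f(a+1)\ge f(a)+1. \]
If $n=1$, we return $p$. If $n=2a$, Claim~\ref{claim:halve} writes $p$ as the midpoint of two points of $S_{f(a)}(P)$. We then write each of them as the barycenter of $a$ points in the $d$-skeleton of its own face. This step alone handles powers of $2$.

Now let $n=2a+1\ge3$ and $k=f(a)$, so that $\dim P\le2k+1$. Translate $P$ so that $p=0$.

\begin{claim}\label{claim:odd}
In polynomial time we can find either
\begin{enumerate}
\item[(i)] $y\in S_k(P)$ and $y'\in S_{k+1}(P)$ with $ay+(a+1)y'=0$, or
\item[(ii)] $y,y'\in S_k(P)$ and $x\in S_d(P)$ with $ay+ay'+x=0$.
\end{enumerate}
\end{claim}

We begin by finding $x\in S_d(P)$ with $-x\in2aP$. A point in the relative interior of a face of positive dimension is a convex combination of a vertex of that face and a point of a smaller face, found by shooting a ray from the vertex. Starting from $0$ and doing this at most $n-N$ times, we reach a point in a face of dimension at most $f(n)-(n-N)=Nd$. Each point met on the way is the unique point of its face in the affine hull of $0$ and the vertices used so far, so it has polynomial size. By the case of a power of $2$, the last point is the barycenter of $N$ points of $S_d(P)$. We have now written $0$ as a convex combination of at most $n$ points of $S_d(P)$. One of them, $x$, has coefficient at least $1/n$, and so $-x\in(n-1)P=2aP$.

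Let $v$ be a vertex of the smallest face containing $x$. Slide $x$ toward $v$ for as long as $-x\in2aP$. If it stops before reaching $v$, then $-x/(2a)$ lies in a proper face of $P$, of dimension at most $2k$. Claim~\ref{claim:halve} for this face and $z=-x/a$ then gives (ii).

So assume that $-v\in2aP$, and apply Claim~\ref{claim:halve} to $P$ and $z=-v/a$. Case (A) gives (ii) with $x=v$. In case (B), we keep $F$ and $G$ fixed, and call a point $x\in P$ \emph{linked} if $-x/a\in W$. This is easy to test. The set
\[ I(x)=\{(y,y')\in F\times G: y+y'=-x/a\} \]
is empty, a point, or a segment, and it meets a face of $F\times G$ only if one of its ends does.

The vertex $v$ is linked. Let $v'$ be any vertex of $G$. If $v'$ is linked too, then $ay+ay''+v'=0$ for some $y\in\partial F$ and $y''\in G$. By convexity,
\[ y'=\frac{ay''+v'}{a+1}\in G, \]
and $y,y'$ satisfy (i).

If $v'$ is not linked, Claim~\ref{claim:search} finds an edge of $P$ with exactly one linked end. The linked points of this edge form a finite union of closed intervals. Their endpoints have polynomial size, since they come from intersecting a line with the polytopes $F'+G$ and $F+G'$, for facets $F'$ of $F$ and $G'$ of $G$. Bisection followed by rounding with continued fractions therefore finds a point $x$ of the edge for which $-x/a$ is on the boundary of $W$. By Claim~\ref{claim:link}, $I(x)$ meets $\partial F\times\partial G$. So one of its ends $(y,y')$ lies in $\partial F\times\partial G$, and $y,y',x$ satisfy (ii). This proves the claim.

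In case (i), we recursively write $y$ as the barycenter of $a$ points and $y'$ as the barycenter of $a+1$ points, each within its own face. This is allowed because $k+1\le f(a+1)$. In case (ii), we use $a$ points for each of $y$ and $y'$, and take $x$ as the last point. Faces of faces are faces of $P$, so in both cases we obtain $n$ points of $S_d(P)$ with barycenter $p$.

The recursion tree has $n$ leaves, so it remains only to bound the size of the targets. Once a step has chosen its faces, replace its points by a vertex of the polytope of all tuples in these faces with the required weighted sum. The old target enters this linear system only through the right-hand side. By Cramer's rule, each level of the recursion multiplies the common denominator by an integer whose size is polynomial in $n$ and the size of $P$. All targets lie in $P$, so they all have polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
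It is enough to write a point of a polytope of dimension at most $3k$, where $k\ge1$, as the barycenter of three points in its $k$-skeleton. Indeed, we can then divide by one prime factor of $n$ at a time, using Claim~\ref{claim:halve} for the factors of $2$, and control the size of the targets as above.

Call a system of linear inequalities \emph{generic} if those that are tight at any one point of the ambient space are linearly independent. This property passes to subsystems, and to the induced system on the affine hull of a face.

\begin{claim}\label{claim:path}
Let $u,v$ be vertices of a polyhedron $K$ given by $M$ generic inequalities. An edge path from $u$ to $v$ of length $M^{O(\log M)}$ can be found by solving $M^{O(\log M)}$ linear programs.
\end{claim}

Let $\Delta=\dim K$, and discard the inequalities that are nowhere tight on $K$. If $u=v$ or $\Delta=1$, there is nothing to do. Otherwise we grow a set $H$ of facets, each with a known path from $u$ to one of its vertices. We start with the $\Delta$ facets containing $u$.

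While $|H|\le M/2$, choose a facet $j\notin H$, and let $K'\supseteq K$ be defined by the inequalities in $H\cup\{j\}$. Then $u$ is a vertex of $K'$, and $K'$ has a vertex at which $j$ is tight. Recursively find a path between these two vertices in $K'$. Follow it to the first point where some inequality of $K$ outside $H$ is tight. Up to this point the path runs along edges of $K$, and the point itself is a vertex of $K$. Add the new facet to $H$.

Do the same from $v$. Each of the two sets has more than $M/2$ facets, so they share one, and we join the two paths by a recursive call within this facet.

That last call lowers the dimension and does not increase the excess $M-\Delta$. There are at most $M$ other calls, and each has excess at most $M/2+1-\Delta\le(M-\Delta)/2$. A polyhedron of excess $0$ has only one vertex. So the largest number $T(e)$ of calls for excess at most $e$ satisfies $T(0)=1$ and $T(e)\le M\bigl(1+M\,T(\lfloor e/2\rfloor)\bigr)$. This is $M^{O(\log M)}$. Each edge of the output comes from a call in dimension $1$, and the claim follows.

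Pass to the smallest face containing $p$, and choose coordinates so that $p=0$ and
\[ P=\{x\in\mb R^D: a_j\cdot x\le b_j \text{ for all } j\}, \]
with integer data and all $b_j>0$. We may assume $2\le D\le3k$, since otherwise $p\in S_k(P)$. Replace $b_j$ by $b_j+\eps^j$. We take $\eps>0$ of polynomial size, and so small that each nonzero polynomial in $\eps$ arising below has the sign of its lowest term. This is possible because their coefficients have polynomial size. As in \cite{dobbins}, consider the $2D$-polytope
\[ Q=\{(x_1,x_2,x_3)\in P^3: x_1+x_2+x_3=0\}. \]

The inequalities of $Q$ are generic on the subspace $x_1+x_2+x_3=0$. To see this, suppose some of them are tight at a common point and are dependent, with integer coefficients $\mu_{ij}$ of polynomial size. Then the vector $y=\sum_j\mu_{ij}a_j$ is the same for $i=1,2,3$. Evaluating at the common point gives $\sum_{i,j}\mu_{ij}(b_j+\eps^j)=0$, so $\sum_i\mu_{ij}=0$ for every $j$. It follows that $3y=0$. Evaluating again gives $\sum_j\mu_{ij}(b_j+\eps^j)=0$ for each $i$ separately, so all $\mu_{ij}$ vanish.

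For a face $E$ of $Q$, let $k_i(E)$ be $D$ minus the number of inequalities on $x_i$ that are tight on $E$. By genericity,
\begin{equation}\label{eq:sum}
k_1(E)+k_2(E)+k_3(E)=D+\dim E.
\end{equation}
Call a vertex \emph{good} if $k_i\le k$ for all $i$. At $\eps=0$, the equations of a good vertex still define a feasible triple, and each of its points lies on at least $D-k$ independent bounding hyperplanes of the original $P$. This triple is a solution. So we stop as soon as one of the paths computed below contains a good vertex, and until then we assume that none does.

At any other vertex, $\{i:k_i>k\}$ is a nonempty proper subset of $\mb Z_3$, by \eqref{eq:sum}. \emph{Label} the vertex by the unique $i$ in this set for which $i-1$ is not in it. Give a directed edge the \emph{weight} in $\{-1,0,1\}$ that is congruent modulo $3$ to the change of label along it, and give a walk the sum of the weights of its edges. A closed walk that uses at most two labels has weight $0$. No $2$-face $E$ has vertices of all three labels, since the left side of \eqref{eq:sum} would then be at least $3k+3>D+2$. Hence every closed walk in a $2$-face has weight $0$.

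Let $g$ be the cyclic shift of $(x_1,x_2,x_3)$ that increases every label by $1$. Take a vertex $v$, and use Claim~\ref{claim:path} to find a path $\gamma$ from $v$ to $gv$. Its weight is $1$ modulo $3$. The paths $\gamma,g\gamma,g^2\gamma$ have equal weights, so together they form a closed walk of nonzero weight. Let $\Lambda=m^{O(\log m)}$ bound the length of the paths that Claim~\ref{claim:path} produces in faces of $Q$.

\begin{claim}\label{claim:descend}
Suppose we have a closed walk of nonzero weight and length at most $3\Lambda$ in a face $E$ of $Q$ with $\dim E\ge3$. By computing $m^{O(\log m)}$ paths, we can find either a good vertex or such a walk in a facet of $E$.
\end{claim}

Let $Z$ consist of the vertices of the walk, together with one vertex from each nonempty intersection of at most three facets of $E$. For each facet $G$, choose a base vertex $o_G\in Z\cap G$. For each $u\in Z\cap G$, compute a path in $G$ from $o_G$ to $u$, and let $h_G(u)$ be its weight.

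To \emph{test} a path from $u$ to $u'$ in $G$ is to check whether its weight is $h_G(u')-h_G(u)$. If a test fails, the three paths form a closed walk in $G$ of nonzero weight and length at most $3\Lambda$, as required. We test each edge of the given walk in a facet containing it. For all facets $G\ne G'$ and all $u,u'\in Z\cap G\cap G'$, we also compute a path from $u$ to $u'$ within $G\cap G'$, and test it in both $G$ and $G'$.

Suppose every test succeeds. Then for any two facets that meet,
\[ c(G,G')=h_G(u)-h_{G'}(u) \]
does not depend on the choice of $u\in Z\cap G\cap G'$. If three facets meet, they share a point of $Z$, so $c(G,G')+c(G',G'')+c(G'',G)=0$. Thus $c$ is a $1$-cocycle on the nerve of the facets of $E$. Since $E$ is simple, this nerve is the boundary of the dual polytope, a sphere of dimension at least $2$. So $c(G,G')=\kappa_G-\kappa_{G'}$ for some numbers $\kappa_G$, and $h(u)=h_G(u)-\kappa_G$ is a well-defined function on $Z$. The weight of each edge of the walk is the change of $h$ along it. The walk then has weight $0$, a contradiction. So some test fails, and the claim holds.

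Apply Claim~\ref{claim:descend} repeatedly, starting with $E=Q$. The bound on the length of the walk stays the same while the dimension drops. We cannot arrive at a $2$-face, so we find a good vertex in fewer than $2D$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Suppose $n/2<n'\le n$, and that we can find $n'$ points of $S_k(P)$ with any given barycenter in $P$. Find such points $y_1,\dots,y_{n'}$ for $p$, and keep the first $n-n'$ of them. The point
\[ q=\tfrac1{n'}\bigl(np-y_1-\dots-y_{n-n'}\bigr) \]
is a convex combination of the $y_i$. A second call, with target $q$, supplies the remaining $n'$ points.

For (a), let $n'$ be the largest number of the form $2^\alpha3^\beta$ not exceeding $n$, and use Theorem~\ref{thm:three} with $k=\lceil nd/n'\rceil$. Since $\log2/\log3$ is irrational, $n'/n\to1$.

For (b), note that instances of bounded dimension with a bounded number of points can be solved in polynomial time. We try all tuples of faces, and the theorem of \cite{dobbins} guarantees that one works. This covers $n\le d$. Otherwise choose $\alpha$ so that $r=\lfloor n/2^\alpha\rfloor$ lies between $d+1$ and $2d+1$, and let $n'=2^\alpha r$. Then $n/n'<(d+2)/(d+1)$, so $\dim P\le n'(d+1)$. Halving $\alpha$ times leaves instances with $r$ points in dimension at most $r(d+1)$, and we solve these with $k=d+1$.
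\end{proof}

The introduction noted that each method has a limit. For $d=1$, Claim~\ref{claim:odd} divides an odd number of points into groups whose faces have exactly proportional dimensions. The same two groupings do not suffice for all $d$. Take $n=9$ and $d=4$, and let $P$ be the product of five regular $6$-simplices and three regular pentagons of circumradius $1$, all centered at $0$. A point of weight at least $4/9$ uses at least four vertices of each simplex.

If $4y+5y'=0$, then in each pentagon $y'$ has norm at most $4/5<\cos(\pi/5)$, so it is interior there. Hence $\dim_P(y')\ge21>5d$. If $4y+4y'+x=0$, then $y$ and $y'$ cannot both be vertices in any pentagon, because the sum of two vertices has norm greater than $1/4$. Hence $\dim_P(y)+\dim_P(y')\ge33>8d$.

In Theorem~\ref{thm:three}, the only step that is not polynomial is Claim~\ref{claim:path}. A polynomial-time method for finding edge paths between given vertices would make the whole algorithm polynomial. For a prime $r\ge5$, the analogous descent would follow cycles of dimension $r-2$ in place of closed walks. This calls for a version of the Kalai--Kleitman bound for filling cycles in the skeleton of a polytope, and we do not know whether one holds.

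\end{document}
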